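\documentclass[a4paper,12pt,abstracton]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{merz}{Merzlyakov's Theorem}
\newtheorem*{gen}{Generalized Merzlyakov's Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\A}{\mathbb{A}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\mU}{\mathcal{U}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\vp}{\varphi}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ad}{ad}

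\begin{document}

\title{Towers and covering closures over hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent The Generalized Merzlyakov's Theorem provides formal solutions for an $\forall\exists$-sentence whose universal variables range over a variety. S.~Heil gave a version for hyperbolic groups with torsion, which is restricted to good resolutions and asserts that the formal solutions cover only when the group is torsion-free.

We prove the theorem for every non-elementary hyperbolic group, with the covering property and without a goodness hypothesis. Every variety is parametrized by finitely many towers, and every sentence that is true on the variety has formal solutions in a covering family of closures of these towers. The closures only adjoin roots in virtually abelian flats. The towers differ from Heil's completions, and we show by examples that they have to.
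\end{abstract}

\tableofcontents

\section{Introduction}

The first-order theory of a group consists of the true sentences that can be written with multiplication, inversion, equality, the logical connectives and quantifiers over elements. Around 1945 Tarski asked whether all non-abelian free groups have the same theory. Sela \cite{sela6} and Kharlampovich--Myasnikov \cite{km2} proved that they do. Both proofs begin with sentences of the form
$$\forall y\ \exists x\quad \Sigma(x,y)=1\ \wedge\ \Psi(x,y)\neq1,$$
where $x,y$ are tuples, $\Sigma$ is a finite system of equations and $\Psi$ is a finite system of inequations. The model for their analysis is the following result.

\begin{merz}[\cite{merz}]
If a non-abelian free group $F$ satisfies $\forall y\,\exists x\ \Sigma(x,y)=1$, then $\Sigma(x,y)=1$ has a solution $x$ in the group $F*F(y)$.
\end{merz}

Such an $x$ is called a \emph{formal solution}. When inequations are present, a formal solution may violate them on a proper subvariety, so one has to allow $y$ to range over a variety $V$. Formal solutions then need not exist in the coordinate group of $V$. Sela \cite{sela2} and Kharlampovich--Myasnikov \cite{km1} showed where to find them. First $V$ is parametrized by finitely many \emph{towers}, the completions of its resolutions, which do not depend on the sentence. Then roots are adjoined to abelian subgroups of the towers. This produces finitely many \emph{closures}, each of which carries a formal solution. The closures are \emph{covering}: every point of $V$ comes from one of them.

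Several extensions beyond free groups are known.
\begin{itemize}
\item Sela stated the theorem for torsion-free hyperbolic groups \cite[Theorem 2.3]{sela7}. See Kharlampovich--Myasnikov \cite{km3} for a corrected form, and Guirardel--Levitt--Sklinos \cite{gls} for towers over these groups.
\item Andr\'e \cite{andre} determined the HNN extensions along finite subgroups that preserve the $\forall\exists$-theory of a hyperbolic group.
\item Andr\'e and Fruchter \cite{af} proved Merzlyakov's Theorem, with inequations, for all acylindrically hyperbolic groups. In their theorem the universal variables are unrestricted.
\item Heil \cite[Theorem 8.1]{heil} considered varieties over hyperbolic groups with torsion, building on Weidmann--Reinfeldt \cite{wr}.
\end{itemize}
Heil's theorem is the closest to ours, and it has three restrictions. The resolution has to be \emph{good}, which requires certain finite subgroups to have non-elementary centralizers. The formal solutions lie in \emph{generalized} closures, which contain additional subgroups of the hyperbolic group. Finally, the covering property is asserted only in the torsion-free case. All three are raised as problems in \cite[Remark 8.2]{heil}. We prove a theorem with none of them.

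\begin{gen}
Let $\Gamma$ be a non-elementary hyperbolic group and $V$ a variety over $\Gamma$. There are towers $T_1,\dots,T_q$ over $\Gamma$, and solutions $y_i$ in $T_i$ of the equations of $V$, with the following property. If
$$\Gamma\models\forall y\in V\ \exists x\quad \Sigma(x,y)=1\wedge\Psi(x,y)\neq1,$$
then there is $d\geq1$ such that $\Sigma(x,y_i)=1\wedge\Psi(x,y_i)\neq1$ has a solution in every closure of level $d$ of every $T_i$. These finitely many closures are towers, and every point of $V$ is the image of some $y_i$ under a specialization of one of them.
\end{gen}

The full statement is Theorem \ref{main}, where $V$ may be any existentially definable set and the sentence may contain disjunctions.

The theorem cannot be proved with the completions and closures of \cite{heil}. With those definitions it fails for resolutions that are not good (Example \ref{ex1}), and it needs a correction even for good ones (Example \ref{ex2}). Moreover the groups which carry the formal solutions cannot cover a good resolution if they are all required to contain the given limit group (Example \ref{ex3}). We therefore construct the towers anew, and use no result of \cite{heil}.

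The overall plan, with towers, test sequences and shortening, is Sela's. We carry it out in ultrapowers of $\Gamma$. Section \ref{trees} contains the facts on real trees, including a lemma that produces formal solutions directly from a subtree whose translates do not overlap. Section \ref{limit} recalls $\Gamma$-limit groups. In Section \ref{short} we deduce from the shortening argument that a solvable system has a solution of length linear in its coefficients. Section \ref{towers} introduces towers and closures and parametrizes varieties. In Section \ref{test} we construct test sequences. The main difficulty there is that an orbifold can have symmetries which every mapping class respects, such as a hyperelliptic involution, and we control these by a recurrence argument. Section \ref{final} contains the main theorem and the examples.

\section{Groups acting on real trees}\label{trees}

We write $\ad(g)$ for $x\mapsto gxg^{-1}$. An automorphism is \emph{inner on} a subgroup if it agrees there with an inner automorphism. A family of homomorphisms \emph{discriminates} a group if for each finite set of non-trivial elements some member of the family kills none of them.

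\subsection{Orbifold groups}

A \emph{QH group} is an extension $1\to F\to Q\to\pi_1(\mO)\to1$, where the \emph{fibre} $F$ is finite and $\mO$ is a compact hyperbolic $2$-orbifold whose only singularities are cone points. The fibre is the largest finite normal subgroup. We call $Q$ \emph{large} if $\mO$ carries a pseudo-Anosov homeomorphism.

The \emph{boundary subgroups} of $Q$ are the preimages of the maximal boundary subgroups of $\pi_1(\mO)$. The \emph{peripheral subgroups} are the boundary subgroups and the preimages of the cone point groups. If $\mO$ is a closed surface, we declare $F$ to be the only peripheral subgroup. Thus every finite subgroup lies in a peripheral one.

Let $\Mod(Q)$ be the group of automorphisms that are inner on each peripheral subgroup. Virtually cyclic groups have finite outer automorphism groups, so $\Mod(Q)$ has finite index in the group of automorphisms permuting the boundary subgroups. Its image in the mapping class group of $\mO$ has finite index \cite[Lemma 4.17]{wr}. We use the following standard facts, which reduce to facts on a finite orientable surface cover.
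\begin{enumerate}[(Q1)]
\item The real tree dual to an arational measured lamination of $\mO$ is indecomposable (see below). The stabilizer of a point of its metric completion is $F$ or a peripheral subgroup.
\item The translation length function of the dual tree depends continuously on the lamination and determines the minimal tree. A non-empty closed set of projective measured laminations that is invariant under a pseudo-Anosov map contains an arational lamination.
\item $Q$ is one-ended relative to its boundary subgroups. Suppose that $Q\leq\hat Q$ are QH groups and that each boundary subgroup of $Q$ lies in one of $\hat Q$. Then the inclusion comes from a finite covering of orbifolds, so $[\hat Q:Q]\leq42\,|\chi(\mO)|\,|\hat F|$, where $\hat F$ is the fibre of $\hat Q$.
\end{enumerate}
In the situation of (Q3) we call $\hat Q$ a \emph{QH overgroup} of $Q$.

\subsection{Rips theory}

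Stabilizers of arcs and tripods are pointwise. Two subtrees \emph{overlap} if they share an arc. An arc is \emph{stable} if all its subarcs have the same stabilizer. A subtree is \emph{indecomposable} if, for any arcs $I,J$ in it, $J$ is covered by a finite chain of translates of $I$ in which consecutive members overlap.

Call an action on a real tree \emph{tame} if finite subgroups have bounded order, tripod stabilizers are finite, arc stabilizers are virtually abelian, and every arc with infinite stabilizer is stable. In a tame action all arcs of an indecomposable subtree have the same stabilizer, since one of them is stable and overlapping stable arcs have equal stabilizers.

\begin{theorem}[{\cite[Theorem 5.1]{gui}}]\label{rips}
Let a finitely generated group $L$ have a non-trivial minimal tame action on a real tree, and suppose that $L$ is one-ended relative to a finite set of elliptic subgroups. Then the action splits as a graph of actions. Each vertex action is simplicial, or axial (an action on a line with dense orbits), or the action of a QH group dual to an arational lamination.
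\end{theorem}

Orbifolds with mirrors do not occur here, because a mirror would cross the lamination and its reflection would fix an arc without fixing the vertex tree. An indecomposable subtree lies in a single vertex tree \cite[Lemma 1.18]{gui}.

The next proof uses the polynomial growth of groups of isometries of the line, a classical device in Rips theory (see \cite{glp}).

\begin{lemma}\label{overlap}
Let $L$ act tamely on a real tree. Let $Q\leq L$ be a QH group whose minimal subtree $Y$ is dual to an arational lamination. Suppose that $L$ is generated by $Q$ and finitely many elements $g$ for which $gY$ overlaps $Y$. Then $L$ is a QH overgroup of $Q$.
\end{lemma}

\begin{proof}
The tree $LY$ is indecomposable and contains a tripod. Hence its arc stabilizers are finite. Let $K$ bound the orders of finite subgroups of $L$.

We claim that $L$ is one-ended relative to the boundary subgroups of $Q$. Otherwise $L$ acts on a simplicial tree with finite edge stabilizers, $Q$ fixes a vertex $v$, and one of the given elements $g$ moves $v$. Let $e_\pm$ be the first edge of $[v,g^{\pm1}v]$.

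Choose an arc $I\subset Y$ with $gI\subset Y$, and $3K$ disjoint subarcs of $I$. Each of them has finitely many $Q$-translates that cover $gI$. So there is a finite set $D\subset Q$ such that for every $x\in I$ at least $3K$ elements $q\in D$ satisfy $qgx\in I$. Among these we can select two for which the edges $q^{-1}e_-$ are distinct and different from $e_+$. Starting at $x$ and iterating gives $2^n$ words $w=q_ng\cdots q_1g$ such that every $q_ig\cdots q_1g$ sends $x$ into $I$. The paths through
$$v,\quad g^{-1}v,\quad g^{-1}q_1^{-1}g^{-1}v,\quad\dots,\quad w^{-1}g^{-1}v$$
are reduced and pairwise different. Therefore the words represent $2^n$ different elements.

Take for $x$ a point that is not an endpoint of any of the countably many intervals $I\cap aI$, $a\in L$, and identify $I$ with a real interval. Near $x$ each word acts as a product of $n$ isometries of $\R$ from a fixed finite set. There are polynomially many such products, and each comes from at most $K$ elements because arc stabilizers are finite. This contradiction proves the claim.

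By Theorem \ref{rips} the tree $LY$ is a single vertex tree. It is neither simplicial nor a line, so $L$ is a QH group. The boundary subgroups of $Q$ are infinite and elliptic, so they lie in boundary subgroups of $L$ by (Q1).
\end{proof}

\subsection{Lifting along a transverse subtree}

A non-degenerate subtree is \emph{transverse} if no two distinct translates of it overlap. A segment may still overlap infinitely many translates. The following lemma shows that only finitely many of them matter for a given finite system of equations.

\begin{lemma}\label{lift}
Let $\rho:G'\to G$ be a retraction. Let $H\leq G$ act on a real tree, let $Y$ be a closed transverse subtree with setwise stabilizer $H_Y$, and let $o\in Y$. Suppose that there are a homomorphism $s:H_Y\to G'$ and a map $k:Y\to\ker\rho$ with
\begin{equation}\label{equiv}
k(o)=1,\qquad k(qy)=s(q)\,k(y)\,q^{-1}\quad(q\in H_Y,\ y\in Y).
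\end{equation}
Then for every finite set $A\subset H$ there is a map $f:A\to G'$ such that
\begin{enumerate}[(a)]
\item $\rho f(a)=a$ for all $a\in A$,
\item $f(ab)=f(a)f(b)$ whenever $a,b,ab\in A$,
\item $f(a)=k(ao)\,a$ whenever $ao\in Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $g\in H$ and $y,y'\in Y$, label the oriented arc $[gy,gy']$ by
$$g\,k(y)^{-1}k(y')\,g^{-1}\in\ker\rho.$$
By transversality and \eqref{equiv} the label depends only on the arc. Labels are multiplicative under subdivision, are inverted under reversal, and are conjugated by $a$ when the arc is translated by $a\in H$.

A \emph{piece} is a pair $(a,Z)$, where $a\in A$ and $Z$ is a translate of $Y$ that overlaps $[o,ao]$. Its length is that of $Z\cap[o,ao]$. By transversality the total length of all pieces is finite. If $a,b,ab\in A$, we link those among $(a,Z)$, $(b,a^{-1}Z)$, $(ab,Z)$ that are pieces. Linked pieces have the same length unless $Z$ contains the centre of the tripod spanned by $o,ao,abo$, and this happens for only finitely many links. So only finitely many lengths occur in a class of the equivalence relation generated by the links. Hence every class is finite.

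Let $\Pi$ be the union of the classes of the pieces of the form $(a,Y)$. Put $f(a)=c(a)a$, where $c(a)$ is the product, in order along $[o,ao]$, of the labels of the arcs $Z\cap[o,ao]$ with $(a,Z)\in\Pi$. Then (a) and (c) hold. Since $\Pi$ is closed under links, the same translates are selected on all sides of each tripod. The contributions of the leg ending at $ao$ cancel, and we get $c(ab)=c(a)\cdot ac(b)a^{-1}$. This is (b).
\end{proof}

\section{$\Gamma$-limit groups}\label{limit}

From now on $\Gamma$ is a non-elementary hyperbolic group with word length $|\cdot|$. Formulas may contain constants from $\Gamma$. A homomorphism between groups containing $\Gamma$ is \emph{restricted} if it is the identity on $\Gamma$.

\subsection{Some model theory}

By $\GG$ we denote an ultrapower of $\Gamma$ along a non-principal ultrafilter on a countable set. Its elements are written $(g_n)$, and ``almost all'' refers to the ultrafilter. The group $\GG$ is a countably saturated elementary extension of $\Gamma$, and an ultrapower of $\GG$ over a countable set is again an ultrapower of $\Gamma$ of this kind. The \emph{$\Gamma$-limit groups} are the finitely generated subgroups of $\GG$. Those containing $\Gamma$ are called restricted.

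A subgroup $B\leq\GG$ is \emph{existentially closed} if every finite system of equations and inequations over $B$ that is solvable in $\GG$ is solvable in $B$.

Every system of equations over $\Gamma$ in finitely many variables is equivalent to a finite subsystem \cite{wr}. Equivalently, the Zariski topology on $\Gamma^m$ is Noetherian. This has three consequences.
\begin{enumerate}[(N1)]
\item Every homomorphism from a finitely generated group $L$ to $\GG$ is given by a sequence of homomorphisms $h_n:L\to\Gamma$.
\item The kernels of the homomorphisms $L\to\GG$ satisfy the ascending chain condition.
\item Let $(\Psi_i)$ be a family of finite systems of inequations in the same $m$ variables. If almost every $g_n\in\Gamma^m$ satisfies some $\Psi_i$, then $(g_n)\in\GG^m$ satisfies some $\Psi_i$.
\end{enumerate}
For (N3), note that a union of open sets in a Noetherian space is a finite union.

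\subsection{Virtually abelian subgroups}

The finite subgroups of $\GG$ have bounded order. An infinite virtually abelian subgroup of $\GG$, or an element $z$ of infinite order, lies in a unique maximal virtually abelian subgroup $M(z)$, and this subgroup is almost malnormal. For $B\leq\GG$ we put $M_B(z)=M(z)\cap B$.

There is an integer $N\geq1$, depending only on $\Gamma$, with the following property. Every infinite virtually abelian $A\leq\GG$ has a character $\ep:A\to\{\pm1\}$, trivial on elements of infinite order, such that $Z_A=\{a^N:\ep(a)=1\}$ is a non-trivial torsion-free abelian subgroup and
$$aza^{-1}=z^{\ep(a)}\qquad(a\in A,\ z\in Z_A).$$
These facts pass from the virtually cyclic subgroups of $\Gamma$ to $\GG$ by \L o\'s's theorem. Virtually abelian subgroups of $\Gamma$-limit groups are finitely generated \cite{wr}. For these $Z_A$ is free abelian and of finite index.

\subsection{Actions on real trees}

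Lengths in $\GG$ take values in the ultrapower of $\R$. For $\lambda\geq1$ in that field let
$$\GG(\lambda)=\{g\in\GG:\ |g|\leq C\lambda\text{ for some }C\in\mathbb N\}.$$
Thus $\GG(1)=\Gamma$. Every finite subgroup of $\GG(\lambda)$ is conjugate into $\Gamma$ by an element of $\GG(\lambda)$, namely by a quasi-centre of the subgroup.

We write $\lambda'\ll\lambda$ if $\lambda'/\lambda$ is infinitesimal. If $1\ll\lambda$, then $\GG(\lambda)$ acts on the asymptotic cone $\mC_\lambda$ of $\Gamma$, a real tree with base point $o$. We use two properties.
\begin{enumerate}[(C1)]
\item Every finitely generated subgroup of $\GG(\lambda)$ acts tamely \cite[Theorem 1.16]{wr}.
\item Let $z\in\GG$ have infinite order, with $|z|\ll\lambda$. The points $z^\nu o$, where $\nu=(\nu_n)$ is a sequence of integers and $z^\nu\in\GG(\lambda)$, form a line along which these elements translate. The line is transverse. Its stabilizer is $M(z)\cap\GG(\lambda)$, which acts with orientation character $\ep$.
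\end{enumerate}
Property (C2) expresses two standard facts. Stable translation lengths in $\Gamma$ are bounded away from zero, and two translates of the axis of $z_n$ with different endpoints fellow travel for a length $O(|z_n|)$.

\section{The shortening argument}\label{short}

Let $L$ be the fundamental group of a finite graph of groups $\A$ with base vertex $v_0$. A homomorphism $L\to G$ is described by data $(f_v,x_e)$. Here $f_v:A_v\to G$ are homomorphisms, and for each edge $e$, oriented from $v$ to $w$, the element $x_e\in G$ satisfies $f_v=\ad(x_e)f_w$ on $A_e$. For $v\neq v_0$ one can replace $f_v$ by any conjugate, by changing the adjacent $x_e$.

\subsection{Modular automorphisms}

\begin{definition}
A \emph{modular splitting} of $L$ relative to $H$ is a finite graph $\A$ of finitely generated groups with virtually abelian edge groups and $H\leq A_{v_0}$, in which some vertices other than $v_0$ are marked. A marked vertex group is either virtually abelian, or a large QH group in which every incident edge group lies in a peripheral subgroup.

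The group $\Mod(\A)$ consists of the automorphisms of $L$ that fix $A_{v_0}$ pointwise and agree on each $A_v$, up to conjugation in $L$, with some $\sigma_v\in\Aut(A_v)$ of the following kind. At an unmarked vertex $\sigma_v$ is the identity. At a QH vertex $\sigma_v\in\Mod(A_v)$. At a virtually abelian vertex $\sigma_v$ is inner on every incident edge group and on every finite subgroup.
\end{definition}

Call $h:L\to\GG$ \emph{$\lambda$-bounded} relative to $H$ if $L$ has a splitting along finite groups whose base vertex group contains $H$ and is mapped into $\GG(\lambda)$, and whose other vertex groups are mapped into conjugates of $\Gamma$.

The next theorem is the shortening argument of Rips and Sela \cite{rs}, in the form proved in \cite[Theorems 4.8 and 4.15, Corollary 4.20]{wr}. Its proof uses only the graph of actions and the approximating sequence. For its use relative to an elliptic subgroup see \cite{sela1} and \cite[Section 3]{af}.

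\begin{theorem}\label{shortening}
Let $h=(h_n):P\to\GG$ be an embedding of a group with finite generating set $S$, and suppose that $\lambda=\sum_{s\in S}|h(s)|\gg1$. Assume that $P$ has no fixed point in $\mC_\lambda$, that its minimal subtree contains $o$, and that this tree splits as in Theorem \ref{rips}, with infinite stabilizers of simplicial edges. Then for almost all $n$ there is $\beta_n\in\Aut(P)$ with
$$\sum_{s\in S}|h_n\beta_n(s)|<\sum_{s\in S}|h_n(s)|.$$
The automorphism $\beta_n$ is a power of a Dehn twist along a simplicial edge, or the natural extension of an automorphism of an axial or QH vertex group, based at $o$. In particular, on a point stabilizer that is not virtually abelian it is inner, and it is the identity if the point is $o$.
\end{theorem}

\begin{prop}\label{dichotomy}
Let $\Gamma\leq H\leq L$ be finitely generated, and let $h:L\to\GG$ be a restricted embedding with $h(H)\leq\GG(\lambda)$. There are a modular splitting $\A$ of $L$ relative to $H$ and $\alpha_n\in\Mod(\A)$ such that $(h_n\alpha_n)$ is either not injective or $\lambda$-bounded relative to $H$.
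\end{prop}

\begin{proof}
By Linnell's theorem \cite{linnell}, $L$ has a maximal splitting along finite groups relative to $H$. Let $P$ be an infinite vertex group. Put $H_P=H$ if $P$ is the base vertex group, and $H_P=1$ otherwise. Then $P$ is one-ended relative to $H_P$. Call a subgroup of $P$ \emph{rigid} if it is not virtually abelian and is elliptic in every splitting of $P$ along virtually abelian groups relative to $H_P$. Let $\mathcal A_P$ be the group of automorphisms of $P$ that fix $H_P$ pointwise and are inner on each rigid subgroup.

\emph{Step 1: shortening.} Choose $\alpha_n\in\mathcal A_P$, and a conjugator if $H_P=1$, so that the total length $\lambda'_n$ of the images of fixed generators of $P$ is minimal. Suppose that the limit homomorphism is injective. We claim that $\lambda'=O(\lambda)$ if $H_P=H$, and that $\lambda'=O(1)$ if $H_P=1$.

Otherwise $P$ acts on $\mC_{\lambda'}$ and does not fix $o$. If $H_P=H$, then $o$ is the only fixed point of $H$ by (C1). If $H_P=1$, then $o$ minimizes the total displacement of the generators. In both cases the action is non-trivial and its minimal subtree contains $o$. Theorem \ref{rips} applies, and simplicial edges have infinite stabilizers. Rigid subgroups fix points of this tree. Hence the automorphisms of Theorem \ref{shortening} lie in $\mathcal A_P$, contrary to minimality.

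\emph{Step 2: the structure of $\mathcal A_P$.} If $P$ is virtually abelian, give it the trivial splitting with a marked vertex. Otherwise we use \cite[Theorem 9.14]{gl}, which applies to $\Gamma$-limit groups by \cite[Corollary 9.10]{gl}. It gives the tree of cylinders of a virtually abelian JSJ tree relative to $H_P$. This tree is invariant under $\mathcal A_P$. Each edge joins a virtually abelian vertex to a vertex whose group is either rigid or quadratically hanging with finite fibre, and the edge group is maximal virtually abelian in the latter. Every boundary component of the orbifolds is used by an edge.

These orbifolds may have mirrors. Cut each along a maximal system of disjoint, non-parallel, essential two-sided simple closed curves that have finite orbits under its mapping class group. A curve parallel to a component of the topological boundary has finite orbit. So a piece with mirrors is an annulus or a disc with at most one cone point, and has finite mapping class group. A piece without mirrors has finite mapping class group or carries a pseudo-Anosov map, since the two other cases, the Klein bottle with one hole or cone point and the closed non-orientable surface of genus three, have an invariant curve. Mark the pieces with a pseudo-Anosov map and the virtually abelian vertices of the tree of cylinders.

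A subgroup of finite index in $\mathcal A_P$ preserves the refined tree and acts trivially on the quotient graph. It therefore induces outer automorphisms of the vertex and edge groups. These are trivial at rigid vertices and at the edges adjacent to them, since such an edge group is its own normalizer in the rigid group. The remaining edge groups are virtually cyclic. Marked vertex groups have finitely many conjugacy classes of finite subgroups, and the centralizer of $H$ is finite. Hence a subgroup $\mathcal A_P^0$ of finite index satisfies all the conditions in the definition of $\Mod$ at the vertices of this splitting.

\emph{Step 3.} Let $\A$ be the splitting of $L$ obtained by inserting the splittings of the groups $P$. Elements of $\mathcal A_P^0$ are inner on finite subgroups, so they extend to elements of $\Mod(\A)$ that are inner on the other groups $P$. In Step 1 almost all $\alpha_n$ lie in one coset $\mathcal A_P^0\delta$. Removing the fixed automorphism $\delta$ changes neither injectivity nor the image. The product of the resulting extensions over all $P$ is the required sequence.
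\end{proof}

\subsection{Short solutions}

\begin{lemma}\label{bounded}
A $\lambda$-bounded homomorphism is described by data $(h_v,\,a_eu_eb_e)$, where the images of the $h_v$ and the elements $a_e,b_e$ lie in $\GG(\lambda)$, and $u_e\in\GG$ centralizes a finite subgroup $C_e\leq\Gamma$. The data still define a homomorphism when the $u_e$ are replaced by any elements centralizing the $C_e$, in any group containing $\GG(\lambda)$.
\end{lemma}

\begin{proof}
Conjugate the $h_v$ into $\GG(\lambda)$. For an edge $e$ from $v$ to $w$ choose $a,b\in\GG(\lambda)$ such that $\ad(a^{-1})h_v$ and $\ad(b)h_w$ send $A_e$ into $\Gamma$. These two maps are conjugate by $a^{-1}x_eb^{-1}$, hence also by some $\gamma\in\Gamma$. Take $C_e=a^{-1}h_v(A_e)a$, $a_e=a$ and $b_e=\gamma b$.
\end{proof}

\begin{theorem}\label{linear}
For every $\lambda\geq1$ the subgroup $\GG(\lambda)$ is existentially closed in $\GG$.
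\end{theorem}

\begin{proof}
Consider a solvable system with coefficients in a finitely generated group $H$, where $\Gamma\leq H\leq\GG(\lambda)$. By (N2) there is a solution $x$ for which the kernel of $H*F(x)\to\GG$ is maximal. Let $L=\langle H,x\rangle$, let $h$ be its inclusion in $\GG$, and let $W\subset L$ be the set of values of the inequations. By maximality, every homomorphism $L\to\GG$ that fixes $H$ pointwise and kills no element of $W$ is injective.

Let $h'=(h_n\alpha_n)$ be given by Proposition \ref{dichotomy}. Almost every $h'_n\alpha_n^{-1}$ kills no element of $W$. By (N3) there is a single $\delta\in\Mod(\A)$ such that $h'\delta$ kills no element of $W$. Thus $h'\delta$ is injective, and so is $h'$. Hence $h'$ is $\lambda$-bounded, and so is $h'\delta$.

Write $h'\delta$ as in Lemma \ref{bounded}. Apply (N3) to the systems obtained from $W$ by substituting elements of the centralizers $C_\Gamma(C_e)$ for the $u_e$. It shows that the $u_e$ can be replaced by elements of $\Gamma$ without killing an element of $W$. This gives a solution in $\GG(\lambda)$.
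\end{proof}

\section{Towers and completions}\label{towers}

\subsection{Towers}

Let $Q$ be a QH group and $r:Q\to B$ a homomorphism. An \emph{enlargement} of $(Q,r)$ is a QH overgroup $\hat Q\neq Q$ with two properties: $r$ extends to a homomorphism $\hat Q\to B$ that is injective on the fibre of $\hat Q$, and all elements of some finite index subgroup of $\Mod(Q)$ extend to automorphisms of $\hat Q$.

\begin{definition}\label{flat}
Let $B$ be a group containing $\Gamma$. A \emph{flat} over $B$ is a group $B'$ of one of the following types, together with the indicated \emph{admissible retractions} $B'\to B$.
\begin{enumerate}[(1)]
\item \emph{Orbifold flat.} Let $Q$ be a large QH group, and let $C_1,\dots,C_p$ represent the conjugacy classes of its peripheral subgroups. Let $r:Q\to B$ be such that the maps $r\sigma$, $\sigma\in\Mod(Q)$, discriminate $Q$, and $(Q,r)$ has no enlargement. Put
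$$B'=\langle B,Q,t_1,\dots,t_p\mid t_1=1,\ \ t_i\,r(c)\,t_i^{-1}=c\ \ (c\in C_i)\rangle.$$
Let $\mM$ be the group of automorphisms of $B'$ that fix $B$ pointwise and preserve $Q$ and each coset $Qt_i$. Let $\rho:B'\to B$ be the retraction with $\rho|_Q=r$ and $\rho(t_i)=1$. The admissible retractions are the maps $\rho\mu$, $\mu\in\mM$.
\item \emph{Extension along a finite group.} Let $E\leq\Gamma$ be finite. Suppose that $C_\Gamma(E)$ is non-elementary and that $E$ is the largest finite subgroup of $\Gamma$ normalized by $C_\Gamma(E)$. Put $B'=\langle B,t\mid[t,E]=1\rangle$. The admissible retractions send $t$ into $C_\Gamma(E)$.
\item \emph{Virtually abelian flat.} Let the \emph{peg} $z$ be the $N$-th power of an element of $B$ of infinite order. Let $M$ be the group of all $a\in B$ with $aza^{-1}=z^{\ep(a)}$ for a sign $\ep(a)$. Put
$$B'=\langle B,t\mid ata^{-1}=t^{\ep(a)}\ \ (a\in M)\rangle=B*_M(M\ltimes\Z).$$
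The admissible retractions are $t\mapsto z^m$, where the \emph{exponent} $m$ is any integer.
\end{enumerate}
A \emph{tower} is a group $T$ obtained from $\Gamma$ by a finite sequence of flats. A \emph{specialization} $T\to\Gamma$ is a composition of admissible retractions.
\end{definition}

In (1) the map $r$ is injective on each $C_i$. Every element of $\Mod(Q)$ is, up to an inner automorphism, the restriction of an element of $\mM$: if $\sigma=\ad(k_i)$ on $C_i$ and $k_1=1$, send $t_i$ to $k_it_i$. The extensions in (2) are those that Andr\'e calls legal large extensions \cite{andre}. In (3) we have $M=M_B(z)$ whenever $B\leq\GG$.

The data $(Q,r)$, $E$ or $z$ also define a group by the same presentation over any group containing $B$. In (3) the subgroup $M$ is then taken in the larger group.

\subsection{Closures}

\begin{definition}
Let $I$ be the set of virtually abelian flats of a tower $T$, with pegs $z_i$ and generators $t_i$. Choose integers $d_i\geq1$ and $j_i$ for $i\in I$. The corresponding \emph{closure} $\bar T$ is built from $\Gamma$ with the same data as $T$, flat by flat. The generator of the flat $i\in I$ is now called $s_i$, and $T$ is mapped to $\bar T$ by
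$$t_i\longmapsto z_i^{\,j_i}s_i^{\,d_i}$$
and by the identity on all other generators. The closure has \emph{level} $d$ if all $d_i$ equal $d$.
\end{definition}

Normal forms show, by induction on the height, that $T\to\bar T$ is injective. A closure depends only on the residues of $j_i$ modulo $d_i$, and a closure of a closure is a closure. A specialization of $T$ with exponents $m_i\equiv j_i\pmod{d_i}$ extends to $\bar T$ by $s_i\mapsto z_i^{(m_i-j_i)/d_i}$. Therefore:
\begin{equation}\label{cover}
\text{every specialization of $T$ extends to one of the $d^{|I|}$ closures of level $d$.}
\end{equation}
Let $\hat\Z$ be the ring of profinite integers. For $\xi\in\hat\Z^I$ we denote by $T_\xi$ the directed union, over all $d$, of the closures of level $d$ with $j\equiv\xi\pmod d$.

\begin{lemma}\label{closed}
Suppose that all closures of $T$ are $\Gamma$-limit groups. Let $\bar T$ be one of them, and let $P\leq T$ be a subgroup that is not virtually abelian. Then every subgroup of $\bar T$ that contains $P$ with finite index lies in $T$.
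\end{lemma}

\begin{proof}
We may assume that only one flat is changed, with peg $z$ and new generator $s$. Let $B$ be a stage of $T$ that includes this flat, and let $\bar B$ be the corresponding stage of $\bar T$. Put $A=M_B(z)$ and $\bar A=\langle A,s\rangle\leq M_{\bar B}(z)$. We show by induction that $\bar B=B*_A\bar A$. For this it suffices to check that the defining relations of $\bar B$ hold in the amalgam.

This is clear for the changed flat, and for later flats of types (1) and (2). Consider a later virtually abelian flat $B'$ over $B$, with peg $z'$ and generator $t'$. If $z'$ is not conjugate into $A$, it fixes a single vertex of the tree of $B*_A\bar A$. Then $M_{\bar B}(z')=M_B(z')$ and there is no new relation. Otherwise we may conjugate so that $z'\in A$. Since $A$ is almost malnormal in $B$, the element $z'$ fixes only one vertex of type $\bar A$, so $M_{\bar B}(z')=\bar A$. Now $t'\in M_{B'}(z)$, so the new relations hold in $\langle M_{B'}(z),s\rangle$. This completes the induction.

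Thus $T$ is a vertex group of a splitting of $\bar T$ along a virtually abelian group. Every finite index subgroup of $P$ fixes this vertex and no other, and the lemma follows.
\end{proof}

\subsection{The construction}\label{construction}

Here we use that towers are $\Gamma$-limit groups. This is Corollary \ref{limitgroups}, whose proof does not depend on the present subsection.

\begin{theorem}\label{completion}
Let $G$ be a finitely generated group containing $\Gamma$. There are finitely many towers $T_i$ and restricted homomorphisms $f_i:G\to T_i$ such that every restricted homomorphism $G\to\Gamma$ equals $\vp f_i$ for some $i$ and some specialization $\vp$ of $T_i$.
\end{theorem}

We consider pairs $(T,\vp)$, where $\vp=(\vp_n):T\to\GG$ is given by a sequence of specializations. To \emph{extend} a pair is to add flats, each with a sequence of admissible retractions. We write $\rho_n$ for the composite retractions onto $T$, and keep the letter $\vp$ for $(\vp_n\rho_n)$.

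\begin{lemma}\label{central}
Let $(T,\vp)$ be a pair.
\begin{enumerate}[(a)]
\item Let $A\leq T$ be infinite and virtually abelian, and let $(w_{i,n})_n$ be finitely many sequences in $Z_A$. Some extension contains commuting elements $w_i$ with $\rho_n(w_i)=w_{i,n}$ and $aw_ia^{-1}=w_i^{\ep(a)}$ for $a\in A$.
\item Let $C\leq T$ and $u\in\GG$. Suppose either that $C$ is infinite virtually abelian and $u=(\vp_n(u_n))$ with $u_n\in C_T(C)$, or that $C$ is conjugate to a finite subgroup of $\Gamma$ and $u$ centralizes $\vp(C)$. Then in some extension $u=\vp(\tilde u)$ for an element $\tilde u$ centralizing $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For each $i$ and each element $z$ of a basis of $Z_A$ add a flat with peg $z$. Use the $z$-coordinates of the $w_{i,n}$ as exponents, and let $w_i$ be the product of the generators belonging to $i$. Each new generator commutes with $Z_A$, hence with all later ones.

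(b) Let $C$ be infinite and let $A$ be the maximal virtually abelian subgroup of $T$ containing it. Then $C_T(C)\leq A$. For almost all $n$ we have $u_n=u'w_n$, with $u'\in C_T(C)$ fixed and $w_n\in Z_A\cap C_T(C)$. Either $w_n=1$, or $\ep$ is trivial on $C$ and (a) applies.

Now let $C$ be finite. We may assume that $C\leq\Gamma$, so that $u=(u_n)$ with $u_n\in D=C_\Gamma(C)$. If $D$ is finite, then $u\in\Gamma$. If $D$ is two-ended, apply (a) to $A=CD$ as above. Otherwise there is a largest finite subgroup $E$ normalized by $D$ \cite{ols}, and $C\leq E$. The group $C_\Gamma(E)$ is normal and of finite index in $D$. The largest finite subgroup that it normalizes is therefore normalized by $D$, and so equals $E$. Almost all $u_n$ lie in one coset $u'C_\Gamma(E)$. Add the extension along $E$ and take $\tilde u=u't$.
\end{proof}

Call a restricted homomorphism $h:L\to\GG$ \emph{parametrized} if $h=\vp f$ for a pair $(T,\vp)$ and a restricted $f:L\to T$ that maps every finite subgroup into a conjugate of $\Gamma$.

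\begin{prop}\label{deform}
Let $\A$ be a modular splitting of $L$ relative to $\Gamma$ and let $\alpha_n\in\Mod(\A)$. If $h':L\to\GG$ is parametrized and $h=(h'_n\alpha_n)$ is injective, then $h$ is parametrized.
\end{prop}

\begin{proof}
Write $h'=\vp f$ with $f=(f_v,x_e):L\to T$. Then $f\alpha_n$ is described by data $(f_v\sigma_{v,n},x_{e,n})$ in $T$. We first construct, one vertex after another, an extension $T'$ and homomorphisms $f'_v:A_v\to T'$ such that
\begin{enumerate}[(i)]
\item $\rho_nf'_v$ is conjugate in $T$ to $f_v\sigma_{v,n}$ for almost all $n$,
\item $f'_v$ is conjugate to $f_v$ on each incident edge group and on each finite subgroup.
\end{enumerate}
At an unmarked vertex put $f'_v=f_v$. At a marked vertex write $\sigma_n$ for $\sigma_{v,n}$.

\emph{Virtually abelian vertices.} Let $A=A_v$. If $f_v(A)$ is finite, then $f_v\sigma_n$ is almost always the same map, and we take it as $f'_v$. Otherwise let $C$ run through the incident edge groups and representatives of the conjugacy classes of finite subgroups. Almost all $\sigma_n$ induce the same map on $A/Z_A$, and are given on each $C$ by conjugators from the same coset of $Z_A$. Let $\sigma$ be one of these $\sigma_n$. Then $\sigma_n(a)=c_n(a)\sigma(a)$, where $c_n:A\to Z_A$ satisfies $c_n(ab)=c_n(a)c_n(b)^{\ep(a)}$ and has on each $C$ the form $a\mapsto y^{1-\ep(a)}$ with $y\in Z_A$.

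Consider the maps $\delta:A\to\Z$ that satisfy $\delta(ab)=\delta(a)+\ep(a)\delta(b)$ and are an integer multiple of $1-\ep$ on each $C$. They form a finitely generated abelian group, with generators $\delta_1,\dots,\delta_m$. Taking coordinates in $Z_A$ gives $c_n(a)=\prod_iw_{i,n}^{\delta_i(a)}$ with $w_{i,n}\in Z_A$. As $f_v(A)$ is infinite, $f_v$ preserves $\ep$. Apply Lemma \ref{central}(a) to $f_v(A)$ and the sequences $f_v(w_{i,n})$, and put
$$f'_v(a)=\Big(\prod_iw_i^{\delta_i(a)}\Big)f_v\sigma(a).$$
This is a homomorphism and satisfies (i) and (ii).

\emph{QH vertices.} Let $Q=A_v$, and regard $r=f_v$ as a map to the tower built so far. The limit of the $\vp_nr\sigma_n$ is conjugate to $h|_Q$, so it is injective. By (Q3) we can choose, among $Q$ and the enlargements of $(Q,r)$, a group $\hat Q$ in which $Q$ has maximal index. Let $\hat r$ be the extension of $r$.

Automorphisms of $\hat Q$ that extend elements of $\Mod(Q)$ permute the boundary subgroups. So the elements of $\Mod(Q)$ that extend to elements of $\Mod(\hat Q)$ form a subgroup $\mathcal E$ of finite index. It follows that $\hat Q$ is large. It also follows that an enlargement of $(\hat Q,\hat r)$ would be an enlargement of $(Q,r)$, so there is none.

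For almost all $n$ we have $\sigma_n=\sigma'_n\sigma$, with $\sigma$ fixed and $\sigma'_n\in\mathcal E$. Let $\hat\sigma_n\in\Mod(\hat Q)$ extend $\sigma'_n$. The elements killed by almost all $\hat r\hat\sigma_n$ form a normal subgroup that meets $Q$ trivially. It is finite, so it lies in the fibre and is trivial. Hence $(\hat Q,\hat r)$ defines an orbifold flat. Add this flat, with retractions whose restrictions to $\hat Q$ are conjugate to $\hat r\hat\sigma_n$, and let $f'_v$ be $\sigma:Q\to\hat Q$. Then (i) holds. Property (ii) holds because the subgroups in question lie in peripheral subgroups of $\hat Q$, on which the inclusion is conjugate to $\hat r$.

\emph{Edges.} By (ii) there are $x'_e\in T'$ such that $(f'_v,x'_e)$ is a homomorphism. By (i) we may change the $x_{e,n}$ so that $f\alpha_n=(\rho_nf'_v,x_{e,n})$. Let $e$ end at $w$, and write $f'_w=\ad(g)f_w$ on $A_e$. Then
$$u_n=\rho_n(x'_eg)^{-1}\,x_{e,n}\,\rho_n(g)\in T$$
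centralizes $C=f_w(A_e)$. The map $f_w$ is injective on $A_e$, because $\vp f$ is conjugate to $h$ there. So $C$ is infinite, or is finite and conjugate into $\Gamma$. Lemma \ref{central}(b) gives $\tilde u$ centralizing $C$ with $\vp(\tilde u)=(\vp_n(u_n))$. Replace $x'_e$ by $x'_eg\tilde ug^{-1}$, and do so for every edge. The resulting homomorphism $f'$ is restricted and satisfies $\vp f'=h$. By (ii) it maps finite subgroups into conjugates of $\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{completion}]
We claim that every restricted embedding $h:L\to\GG$ of a finitely generated group is parametrized. By (N2) we may assume this for all proper quotients of $L$. Then every restricted homomorphism $L\to\GG$ that is not injective is parametrized. So is every restricted $1$-bounded one, by Lemmas \ref{bounded} and \ref{central}(b). Proposition \ref{dichotomy}, with $H=\Gamma$ and $\lambda=1$, and Proposition \ref{deform} now prove the claim.

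There are countably many towers $T$ with a restricted homomorphism $G\to T$. Enumerate them. If the theorem fails, choose a restricted $h_n:G\to\Gamma$ that comes from none of the first $n$. The claim, applied to the image of $(h_n)$, shows that almost all $h_n$ come from a single one. This is a contradiction.
\end{proof}

\section{Test sequences}\label{test}

Let $T$ be a tower and $\xi\in\hat\Z^I$. If the exponents of a sequence $(\vp_n)$ of specializations converge to $\xi$ along the ultrafilter, then the sequence defines a homomorphism $\vp:T_\xi\to\GG$.

\begin{definition}
The sequence $(\vp_n)$, together with its ultrafilter, is a \emph{test sequence of type $\xi$} if $\vp$ is injective and its image is existentially closed in $\GG$.
\end{definition}

\begin{theorem}\label{testseq}
Every tower has test sequences of every type.
\end{theorem}

The proof is by induction on the height, the case $T=\Gamma$ being \L o\'s's theorem. Let $B'$ be a flat over a tower $B$ for which the theorem holds. Fix a type for $B'$, and let $\hat B\leq\hat B'$ be the corresponding unions of closures. Using a test sequence $(\vp_n)$ for $B$ we regard the countable group $\hat B$ as an existentially closed subgroup of $\GG$. We are free to replace $\GG$ by an ultrapower of itself.

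Let $\GG'$ be the group built over $\GG$ from the data of the flat. Let $U$ be the set of new generators: the $t_i$ and a finite generating set of $Q$ in case (1), and $t$ in case (2). In case (3) we let $\GG'$ be the union over all levels $d$, and $U$ the set of the generators $s_d$ of level $d$. In each case $\hat B'=\langle\hat B,U\rangle$ and $\GG'=\langle\GG,U\rangle$.

Let $\rho_n:B'\to B$ be admissible retractions, whose exponents in case (3) have the prescribed limit. They define a retraction $h:\GG'\to\GG$ by $h(u)=(\vp_n\rho_n(u))$.

\begin{definition}\label{generic}
We call $h$ \emph{generic} if there is $\lambda$ such that
\begin{enumerate}[(a)]
\item $|b|\ll\lambda$ for all $b\in\hat B$, and $h(U)\subset\GG(\lambda)$;
\item there are $Y\subset\mC_\lambda$, $s$ and $k$ as in Lemma \ref{lift}, for the retraction $h$ and the group $H=\GG(\lambda)$, such that $h(u)o\in Y$ and $k(h(u)o)=u\,h(u)^{-1}$ for all $u\in U$.
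\end{enumerate}
\end{definition}

We construct a generic $h$ for each type of flat, and then show that it gives a test sequence.

\subsection{Orbifold flats}

\begin{prop}\label{orbifold}
An orbifold flat has a generic retraction.
\end{prop}

\begin{proof}
\emph{Step 1: twisting along one curve.} This step is a geometric form of Baumslag's lemma \cite{baumslag}. By the discrimination hypothesis and saturation there are $\mu_n\in\mM$ such that $h_1=(\vp_n\rho\mu_n):B'\to\GG$ is injective on $Q$.

Choose an essential, non-peripheral, two-sided simple closed curve $c$ on $\mO$ that does not bound a M\"obius band. It defines a one-edge splitting of $B'$. Let $v_0$ be the vertex of $B$ in its Bass--Serre tree, and let $S$ be the subtree on which $Q$ acts dually to $c$. Then $gv_0\in S$ for all $g$ in $P=\bigcup_iQt_i$.

Let $z$ be the $N$-th power of a lift of $c$ to $Q$. It is central in the edge group. Assign conjugates $z_e$ of $z^{\pm1}$ to the oriented edges, equivariantly and with $z_{\bar e}=z_e^{-1}$. The Dehn twist $\tau\in\mM$ by $z$ satisfies
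$$\tau^m(g)=z_{e_1}^m\cdots z_{e_l}^m\,g,$$
where $e_1,\dots,e_l$ is the path from $v_0$ to $gv_0$. Choose $\nu=(\nu_n)$ such that $|h_1(z)^\nu|=:\lambda_0\gg|b|$ for all $b\in\hat B\cup h_1(B')$, and put $h_0=(\vp_n\rho\mu_n\tau^{\nu_n})$.

For $g\in P$ the formula gives a path from $o$ to $h_0(g)o$ in $\mC_{\lambda_0}$ that consists of $l$ unit segments. By (C2) and the injectivity of $h_1|_Q$, it can backtrack only where $z_{e_i}$ and $z_{e_{i+1}}$ generate commensurable subgroups. This occurs only when $c$ bounds a disc with two cone points of order two, at a vertex belonging to that disc. There $e_{i+1}=a\bar e_i$ for an element $a$ that inverts $z_{e_i}$. So $z_{e_{i+1}}=z_{e_i}$, and again there is no backtracking. The same argument applies to the path between any two vertices in $Pv_0$. Hence
\begin{equation}\label{isometric}
d(h_0(g)o,h_0(g')o)=d_S(gv_0,g'v_0)\qquad(g,g'\in P).
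\end{equation}

\emph{Step 2: an arational limit.} The group $\mM$ acts by right multiplication on the compact space of ultrafilters on $\mM$. Let $\Omega$ be a minimal non-empty closed invariant subset. The map sending an ultrafilter to the limit of the projective laminations $\mu^{-1}(c)$ is continuous and equivariant. By (Q2) there is $\mU\in\Omega$ for which this limit $\Lambda$ is arational.

If $\mO$ has a boundary component or a cone point, put $\mu'=\mu$ for $\mu\in\mM$. If $\mO$ is a closed surface, use that conjugation of $Q$ by an element of $C_Q(F)$ defines an element of $\mM$, and that $C_Q(F)$ acts cocompactly on $S$. Compose $\mu$ with such a conjugation to obtain $\mu'$, for which $v_0$ is at uniformly bounded distance from a point minimizing $\sum_{u\in U}d_S(x,\mu'(u)x)$. In both cases put $D_\mu=\sum_{u\in U}d_S(v_0,\mu'(u)v_0)\geq1$.

Write $\GG_0$ for the ultrapower used so far, and let $\GG$ be its ultrapower along $\mU$. Put
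$$h=(h_0\mu')_{\mu\in\mM},\qquad\lambda=(D_\mu\lambda_0)_{\mu\in\mM}.$$
Then $h$ comes from admissible retractions, is injective on $Q$, and satisfies Definition \ref{generic}(a). By \eqref{isometric}, the tree spanned by $h(P)o$ in $\mC_\lambda$ is equivariantly isometric to the corresponding subtree of the ultralimit of the trees $S$, rescaled by $1/D_\mu$, with $Q$ acting through $\mu'$.

We claim that $Q$ has a hyperbolic element and that its minimal subtree $Y$ contains $h(P)o$. By (Q2) the tree $Y$ is then dual to a multiple of $\Lambda$.

Suppose first that $\mO$ has a boundary component or a cone point. For $g=qt_i\in P$ choose $a_g\in qC_iq^{-1}\setminus F$. The only point of $S$ fixed by $\mu(a_g)$ is $\mu(g)v_0$. So in the limit $a_g$ fixes $y=h(g)o$, the element $a_{g'}$ fixes $y'=h(g')o$, and $a_ga_{g'}$ has translation length $2d(y,y')$. This product moves $y'$ by at most $2d(y,y')$, so $y'$ lies on its axis if $y\neq y'$. By the choice of $D_\mu$ the points of $h(P)o$ are not all equal, and the claim follows.

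Suppose that $\mO$ is a closed surface. Then $D_\mu\to\infty$ along $\mU$, since otherwise a non-zero multiple of the length function of $\Lambda$ would be integer valued. Thus $o$ minimizes the total displacement of $U$ in the limit, and the minimum is $1$. Again the claim follows.

\emph{Step 3: the stabilizer of $Y$.} Identify $Q$ with $h(Q)$ in this step and the next. Let $\hat Q$ be generated by all $g\in\GG(\lambda)$ for which $gY$ overlaps $Y$. By Lemma \ref{overlap} and the bound in (Q3), $\hat Q$ is a QH overgroup of $Q$. It therefore has the same minimal subtree. So $Y$ is transverse, with stabilizer $\hat Q$.

Every subgroup of $\GG$ that contains $Q$ with finite index lies in $\hat Q$. Indeed, an element $g$ of such a group normalizes a finite index subgroup $Q_0\leq Q$. If $|g|\gg\lambda$, then $Q_0$ fixes the arc $[o,go]$ of $\mC_{|g|}$, contrary to (C1). Hence $g\in\GG(\lambda)$, and $g$ preserves the minimal subtree $Y$ of $Q_0$.

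\emph{Step 4: $\hat Q=Q$.} Let $\mathcal X$ be the set of $\mu\in\mM$ for which $h_0\mu|_Q$ extends to a homomorphism $\hat Q\to\GG_0$ that is injective on the fibre. As $\hat Q$ is finitely presented, this is a first-order condition. Thus $\mathcal X\in\mU\mu$ if and only if $h\mu|_Q$ extends to such a homomorphism $\hat Q\to\GG$. In particular $\mathcal X\in\mU$.

Such an extension has finite kernel, so it is injective. Its image contains $Q$ with index $[\hat Q:Q]$, so it equals $\hat Q$ by Step 3. Therefore $\mathcal X\in\mU\mu$ implies that $\mu|_Q$ extends to an automorphism of $\hat Q$.

The ultrafilters containing $\mathcal X$ form a non-empty open subset of $\Omega$. By minimality and compactness finitely many of its translates cover $\Omega$. So there is a finite set $\Delta\subset\mM$ such that for every $\mu\in\mM$ some $\delta\in\Delta$ satisfies $\mathcal X\in\mU\mu\delta$. It follows that the subgroup $\mathcal E\leq\Mod(Q)$ of automorphisms that extend to $\hat Q$ has finite index.

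Now write $n$ for the index of the new ultrapower, so that $h|_Q=(\vp_nr\sigma_n)$ with $\sigma_n\in\Mod(Q)$. Almost all $\sigma_n$ lie in one coset $\sigma\mathcal E$. Since $h|_Q$ extends to $\hat Q$, so does $r\sigma:Q\to\GG$, injectively on the fibre. As $\hat B$ is existentially closed, there is such an extension with values in $\hat B$, and hence in a closure of $B$.

The group $r(Q)$ is not virtually abelian, because maps onto it discriminate $Q$. By induction the closures of $B$ are $\Gamma$-limit groups. So Lemma \ref{closed} shows that the extension takes values in $B$. If $\hat Q\neq Q$, then $\hat Q$, with $Q$ embedded by $\sigma^{-1}$, is an enlargement of $(Q,r)$. There is none, so $\hat Q=Q$.

\emph{Step 5: the map $k$.} Replace $Y$ by its closure, which is still transverse with stabilizer $h(Q)$. Let $s:h(Q)\to Q\leq\GG'$ be the inverse of $h$. By (Q1) the points $y_i=h(t_i)o$ have stabilizers $h(C_i)$ and lie in distinct orbits. All points outside these orbits have stabilizer $h(F)$, on which $s$ is the identity because $t_1=1$.

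Put $k(y_i)=t_ih(t_i)^{-1}$, and $k=1$ at one point of every other orbit. For $a\in C_i$ the relations of the flat give
$$a\,t_ih(t_i)^{-1}h(a)^{-1}=a\,t_i\,r(a)^{-1}h(t_i)^{-1}=t_ih(t_i)^{-1}.$$
So $k$ extends uniquely to a map satisfying \eqref{equiv}. For $q\in Q$ we get $k(h(q)o)=q\,h(q)^{-1}$. Hence $h$ is generic.
\end{proof}

\subsection{Extensions along finite groups}

As in \cite{merz,sela2,andre}, the generator is sent to a small cancellation word.

\begin{prop}\label{free}
An extension along a finite group has a generic retraction.
\end{prop}

\begin{proof}
By \cite[Lemma 3.8]{ols} there is $a\in C_\Gamma(E)$ of infinite order such that $M:=M_\Gamma(a)$ equals $E\times\langle a\rangle$. Choose $b\in C_\Gamma(E)\setminus M$. Then $M\cap bMb^{-1}=E$. Put
$$w_m=b\,a^{m(m+1)}\,b\,a^{m(m+2)}\cdots b\,a^{m\cdot2m}.$$
Distinct left cosets of $M$ have uniformly bounded coarse intersections. So for large $m$ the path $\gamma$ spelling $w_m$ is a quasi-geodesic with uniform constants. Its block $a^{mi}$ runs along a coset $p_iM$, with $p_i\in C_\Gamma(E)$. The path fellow travels $p_iM$ for a length $|a^{mi}|+O(1)$, and every other coset of $M$ for a bounded length.

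Suppose that $g\gamma$ and $\gamma$ fellow travel along a fixed positive proportion of their length, and that $m$ is large. Then two consecutive blocks of $g\gamma$, with indices $i$ and $i+1$, lie deep inside the common part. The lengths of different blocks differ by an amount that tends to infinity with $m$. Hence $gp_iM=p_iM$ and $gp_{i+1}M=p_{i+1}M$, and so $g\in E$.

Now choose $m=(m_n)$ such that $\lambda=|w_m|\gg|x|$ for all $x\in\hat B$, and put $h(t)=w_m$. We have shown that the segment $Y=[o,h(t)o]$ is transverse with stabilizer $E$, which fixes it pointwise. Let $s$ be the inclusion of $E$. Put $k(h(t)o)=th(t)^{-1}$, an element that commutes with $E$, and $k=1$ elsewhere.
\end{proof}

\subsection{Virtually abelian flats}

\begin{prop}\label{abelian}
A virtually abelian flat has a generic retraction of every type.
\end{prop}

\begin{proof}
By saturation there are exponents $\nu=(\nu_n)$ with the prescribed limit in $\hat\Z$ such that $\lambda=|z^\nu|\gg|b|$ for all $b\in\hat B$. Put $h(t)=z^\nu$. Let $Y$ be the line of $z$ from (C2), identified with $\R$ so that $o=0$ and $h(t)o=1$. Then $h(s_d)=z^{(\nu-j)/d}$ for an integer $j$, so $h(s_d)o=1/d$.

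The elements $\tau_d=s_dh(s_d)^{-1}$ of $\ker h$ satisfy $\tau_{de}^e=\tau_d$. They therefore define a homomorphism $x\mapsto\tau^x$ from $\mathbb Q$ to $\ker h$, with $a\tau^xa^{-1}=\tau^{\ep(a)x}$ for $a\in M(z)$. Choose a $\mathbb Q$-linear retraction $\pi:\R\to\mathbb Q$ and put
$$k(y)=\tau^{\pi(y)},\qquad s(a)=\tau^{\pi(ao)}a\quad\text{for }a\in M(z)\cap\GG(\lambda).$$
Since $ay=ao+\ep(a)y$, the map $s$ is a homomorphism and \eqref{equiv} holds. Finally $k(1/d)=\tau_d$, as required.
\end{proof}

\subsection{Test sequences for towers}

\begin{proof}[Proof of Theorem \ref{testseq}]
Let $h$ be generic. Consider a finite system of equations and inequations whose coefficients are words in $\hat B\cup U$. Suppose that its image under $h$ is solvable in $\GG$. We show that the system is solvable in $\hat B'$. Applied to equations without variables, this also shows that $h$ is injective on $\hat B'$, and so it completes the induction.

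By Theorem \ref{linear} the image of the system has a solution in $\GG(\lambda)$. Let $A\subset\GG(\lambda)$ consist of $1$, the values of all letters and their inverses, and the values of all initial subwords of the equations. Let $f:A\to\GG'$ be given by Lemma \ref{lift}. By (c) of that lemma and Definition \ref{generic}, we have $f(b)=b$ and $f(h(u))=u$ for the letters $b\in\hat B$ and $u\in U$. By (b), $f$ sends the solution to a solution $x$ in $\GG'$ of the original equations. By (a), the inequations for $x$ survive the retraction $h$.

It remains to replace $\GG$ by $\hat B$. In case (3), fix a level at which $x$ and the coefficients are defined and the equations hold, and let $U$ consist of the generator of that level. The components of $x$ are words in $U$ and a finite tuple $g$ from $\GG$. The equations follow from finitely many defining relations of $\GG'$. After enlarging $g$, we may assume that the relations of $\GG$ among them are equations in $g$ over $\hat B$. In case (3) we add the equation $aza^{-1}=z^{\ep(a)}$ for each $a\in M(z)$ whose relation with the new generator is used. Every solution of this finite set of equations in $\hat B$ yields, by the same words, a solution of the original equations in $\hat B'$.

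Apply (N3) to the tuple formed by $g$ and the generators of a closure of $B$ containing all coefficients from $\hat B$, with one system of inequations for each admissible retraction. Since the inequations survive $h$, there is a single admissible retraction $\rho_0$ such that they hold in $\GG$ when each $u\in U$ is replaced by $\rho_0(u)\in\hat B$. These are inequations in $g$ over $\hat B$.

As $\hat B$ is existentially closed, a tuple $g'$ in $\hat B$ satisfies all these equations and inequations. Substituting $g'$ for $g$ gives a solution of the original equations in the flat over $\hat B$. It satisfies the inequations, because it does so after applying $\rho_0$. This flat embeds in $\hat B'$, and the proof is complete.
\end{proof}

\begin{cor}\label{limitgroups}
Every tower is a restricted $\Gamma$-limit group and is discriminated by its specializations. Every closure of a tower is a tower.
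\end{cor}

\begin{proof}
The first assertion follows from Theorem \ref{testseq}, which also shows that all closures are $\Gamma$-limit groups. For the second we need only check that an orbifold flat acquires no enlargement over a closure. This is Lemma \ref{closed}.
\end{proof}

\section{The Generalized Merzlyakov's Theorem over hyperbolic groups}\label{final}

\subsection{Formal solutions in a covering closure}

\begin{theorem}[Generalized Merzlyakov's Theorem]\label{main}
Let $\Gamma$ be a non-elementary hyperbolic group, and let $V\subset\Gamma^m$ be defined by an existential formula $\psi(y)$. There are towers $T_1,\dots,T_q$ and tuples $y_i$ in $T_i$, with $T_i\models\psi(y_i)$, such that the following hold.
\begin{enumerate}[(1)]
\item Let $\theta(y)$ be an existential formula with $\Gamma\models\forall y\in V\ \theta(y)$. Then there is $d\geq1$ such that $\theta(y_i)$ holds in every closure of level $d$ of every $T_i$.
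\item For each $d$, every point of $V$ is the image of some $y_i$ under a specialization of a closure of level $d$ of $T_i$.
\item Each of these closures is a tower and is discriminated by its specializations.
\end{enumerate}
\end{theorem}

\begin{remark}
\begin{enumerate}[(1)]
\item The towers depend only on $\psi$. Only the level $d$ depends on $\theta$.
\item Let $V$ be the variety of a restricted $\Gamma$-limit group $R$. Then at least one of the maps $R\to T_i$ is injective, since a discriminating sequence has a subsequence that factors through one of them.
\item Let $\theta$ be $\exists x\,(\Sigma=1\wedge\Psi\neq1)$. A formal solution in a closure $\bar T$ is a retraction from $\langle\bar T,x\mid\Sigma(x,y_i)\rangle$ onto $\bar T$, and by (3) the inequations survive some specialization. This is the form of the conclusion used in \cite{sela2,heil}.
\item If $\theta$ contains no inequations, the converse of (1) follows from (2). Such a sentence is therefore true on $V$ if and only if it has formal solutions in all closures of some level.
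\end{enumerate}
\end{remark}

\begin{prop}\label{formal}
Let $y_0$ be a tuple in a tower $T$, and let $\psi,\theta$ be existential formulas with $T\models\psi(y_0)$ and $\Gamma\models\forall y\,(\psi(y)\to\theta(y))$. Then $\theta(y_0)$ holds in all closures of $T$ of some level $d$.
\end{prop}

\begin{proof}
Let $\xi\in\hat\Z^I$, and let $\vp:T_\xi\to\GG$ come from a test sequence. Since $\vp$ is injective, $\GG\models\psi(\vp(y_0))$, and so $\GG\models\theta(\vp(y_0))$. Since the image is existentially closed, $T_\xi\models\theta(y_0)$. Hence $\theta(y_0)$ holds in the closure of some level $d_\xi$ with $j\equiv\xi\pmod{d_\xi}$.

Finitely many of the open sets $\xi+d_\xi\hat\Z^I$ cover the compact space $\hat\Z^I$. Let $d$ be a common multiple of the corresponding $d_\xi$. Every closure of level $d$ contains one of these finitely many closures, so it satisfies $\theta(y_0)$.
\end{proof}

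\begin{proof}[Proof of Theorem \ref{main}]
The formula $\psi$ is equivalent to a finite disjunction of formulas $\exists y'\,(\Sigma(y,y')=1\wedge\Psi(y,y')\neq1)$. For each disjunct that is satisfiable in $\Gamma$, apply Theorem \ref{completion} to $\langle\Gamma,y,y'\mid\Sigma\rangle$. Discard the maps that kill a word of $\Psi$, and let the $y_i$ be the images of $y$ under the remaining ones. Then $T_i\models\psi(y_i)$, and every point of $V$ is a specialization of some $y_i$. Assertion (1) is Proposition \ref{formal}, assertion (2) follows from \eqref{cover}, and assertion (3) is Corollary \ref{limitgroups}.
\end{proof}

The following consequence was known for torsion-free groups \cite{sela7} and for extensions along finite groups \cite{andre}.

\begin{cor}
A tower without virtually abelian flats satisfies the same $\forall\exists$-sentences with constants from $\Gamma$ as $\Gamma$ does.
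\end{cor}

\begin{proof}
Such a tower $T$ is its only closure, so Proposition \ref{formal} transfers these sentences from $\Gamma$ to $T$. They transfer back because $\Gamma\leq T\leq\GG$.
\end{proof}

\subsection{Why the completions have to be changed}

In each example below, $R$ is a restricted $\Gamma$-limit group with a splitting along finite groups whose vertex groups embed in $\Gamma$. In the terminology of \cite{heil}, $R$ has a resolution of length zero and is its own completion. The homomorphisms that factor through this resolution are those that are injective on the vertex groups. The resolution is good if one of them sends every edge group to a subgroup whose centralizer contains a quasi-convex non-abelian free group.

We need only one property of the generalized closures of \cite[Section 6.2]{heil}. Each contains $R$, and has a splitting along finite groups in which $\Gamma$ is a vertex group and the other vertex groups of $R$ lie at other vertices.

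Throughout, $A$ is the alternating group of degree five and $E\leq A$ is the stabilizer of a point. The group $A$ is simple, $E$ is its own normalizer, and the only automorphism of $A$ fixing $E$ pointwise is the identity.

\begin{example}\label{ex1}
\emph{Goodness cannot simply be omitted.} Let $\Gamma=(E\times\langle c\rangle)*_EA$ with $c$ of infinite order. Let $R=\Gamma*_EA'$ for a second copy $A'$ of $A$, and let $a$ and $y$ be corresponding generating tuples of $A$ and $A'$. The map $y\mapsto tat^{-1}$ embeds $R$ in the virtually abelian flat $(E\times\langle c\rangle\times\langle t\rangle)*_EA$. So $R$ is a restricted $\Gamma$-limit group.

In the Bass--Serre tree of $\Gamma$, the fixed set of $E$ is the star of the vertex of $E\times\langle c\rangle$. Hence the variety of $R$ is $V=\{c^mac^{-m}:m\in\Z\}$, and
$$\Gamma\models\forall y\in V\ \exists x\quad[x,c]=1\ \wedge\ y=xax^{-1}.$$
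In a generalized closure the centralizer of $c$ lies in the vertex group $\Gamma$. A formal solution would give $y\in\Gamma$, which is false in $R$. In the flat above, $x=t$ is a formal solution.
\end{example}

\begin{example}\label{ex2}
\emph{Conjugators are needed even for good resolutions.} Let $\Gamma=\langle u,v\mid u^2,v^3,(uv)^7\rangle$, and let $R=\Gamma*\Gamma'$ for a second copy $\Gamma'=\langle y_1,y_2\rangle$. This group embeds in the tower $\Gamma*\langle t\rangle$ by $\Gamma'\to t\Gamma t^{-1}$, and its resolution is good.

A non-trivial endomorphism of $\Gamma$ sends $u,v,uv$ to rotations of the hyperbolic plane of orders $2,3,7$. Their centres span a triangle whose angles are multiples of $\pi/2,\pi/3,\pi/7$, and hence equal to these. So the endomorphism is conjugation by an isometry, which normalizes $\Gamma$ by comparison of areas. The normalizer is generated by $\Gamma$ and a reflection that inverts $u$ and $v$. It therefore preserves the conjugacy class of $[u,v]$, an element of infinite order. For the variety $V$ of $R$ we obtain
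$$\Gamma\models\forall y\in V\ \exists x\quad\big[[y_1,y_2],\,x[u,v]x^{-1}\big]=1.$$
In the tree of a generalized closure, $[y_1,y_2]$ and $x[u,v]x^{-1}$ each fix exactly one vertex, and these vertices lie in different orbits. So the two elements do not commute. Thus \cite[Theorem 8.1]{heil}, read with its definition of a closure, does not hold for this sentence. In our tower $x=t$ is a formal solution.
\end{example}

\begin{example}\label{ex3}
\emph{A cover must use proper quotients of $R$.} Let $A_1,A_2,A'$ be copies of $A$, and put
$$\Gamma=\big((E\times F_2)*_EA_1\big)*A_2,\qquad R=\Gamma*(A*_EA').$$
For $1\neq c\in F_2$ we have $A*_EA'\cong\langle A_1,cA_1c^{-1}\rangle$. So $R$ embeds in $\Gamma*\Z$, and its resolution is good.

Let $y,y'$ be corresponding generating tuples of $A,A'$. A restricted homomorphism $R\to\Gamma$ either kills $A$, or maps it onto a conjugate of $A_1$ or $A_2$. In the first and the last case it identifies $y$ and $y'$. So every point of the variety satisfies the existential formula ``$y=y'$, or $y$ is conjugate to a tuple from $A_1$''. This can be written as a single system of equations. Indeed, in $\Gamma$ and in all restricted $\Gamma$-limit groups, $w=1\vee w'=1$ is equivalent to finitely many equations $[w,gw'g^{-1}]=1$ with $g\in\Gamma$.

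In a group that contains $R$ and satisfies the formula, $A$ is conjugate to $A_1$. Consider the restricted homomorphism that maps both $A$ and $A'$ onto $A_2$. It factors through the resolution, but it extends to no such group, because $A_1$ and $A_2$ are not conjugate in $\Gamma$. Hence the maps $R\to T_i$ in Theorem \ref{main} cannot all be injective.
\end{example}

\end{document}
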